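\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\avg}[1]{\langle{#1}\rangle}
\newcommand{\ovl}[1]{\overline{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{From dynamical capitals to fat tails in Minority Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the Minority Game with dynamical capitals show a transition to
a phase of constant prices, with fat tails and clustered volatility next to
it. Analytic results have been confined to agents with one strategy, who
cannot learn. We treat any number $S\ge2$ of strategies and $P$ information
patterns, in the limit of slowly varying capitals. We prove that {\em i)} the
absorbing phase exists and can be approached through stationary states of
arbitrarily small volatility $\sigma^2$, {\em ii)} every such state has about
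$P$ solvent speculators and a predictability of order $\sigma^4/P$, and
{\em iii)} the kurtosis of returns and the crossover time to Gaussian behavior
diverge at least as $1/\sigma^2$. The proofs assume neither replica symmetry
nor independence between agents. Two non-rigorous calculations complete the
picture. Linear response shows that near-critical volatility is a fractional
Ornstein--Uhlenbeck process with Hurst exponent $1/4$. The cavity method
solves the model away from criticality and reveals an instability that
precedes the transition.
\end{abstract}

\maketitle

\section{Introduction}

The Minority Game (MG) \cite{CZ} describes adaptive traders who react to the
same public signal and who profit by taking the less crowded side of the
market. With fixed stakes it can be solved by the methods of disordered
systems \cite{CMZe}. Challet, Chessa, Marsili and Zhang \cite{CCMZ} brought it
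closer to a real market by letting the stake of each speculator follow her
capital. In their simulations prices freeze when the ratio $\alpha$ of
information patterns to agents falls below $\alpha_c\approx0.6$. Close to this
point returns have fat tails, volatility is clustered, and the crossover to
Gaussian behavior is delayed.

As far as we know, these findings have remained numerical. Galla and Zhang
\cite{GZ} solved the case of one strategy per agent, in which learning is
absent. For the related grand canonical MG, Challet and Marsili \cite{CM03}
located the anomalous fluctuations by a signal to noise argument.

Here we study the model with both learning and capital dynamics. First we
prove that it has a critical regime, and that {\em every} stationary state in
this regime obeys the same scaling laws and develops fat tails. This is our
main result. It rests on a mechanism that needs at least two strategies per
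agent: near the transition a finite fraction of the speculators must keep
switching, and each switch has an impact that does not vanish with the
volatility.

Second, we compute the time correlations of volatility near the transition,
and the stationary state away from it. These two calculations use the
customary approximations of statistical mechanics and are not proofs. The main
text states and discusses the results. All derivations are in the appendices.

\section{The MG with slow capitals}

The model of ref.~\cite{CCMZ} has the following ingredients.
\begin{enumerate}
\item At each time a pattern $\mu\in\{1,\ldots,P\}$ is drawn uniformly and
independently of the past. An overbar denotes the average over $\mu$.
\item A strategy is a vector of $P$ random signs. All signs are independent
and symmetric.
\item There are $N_p=\lceil n_pP\rceil$ producers, with $n_p>0$. Each has one
strategy and a unit stake. Their total demand is $\Omega^\mu$.
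\item There are $N=P/\alpha$ speculators. Speculator $i$ has strategies
$\sigma_{i1},\ldots,\sigma_{iS}$, a capital $c_i$ and a stake
$w_i=\epsilon c_i$. She chooses a strategy $s_i$ on the basis of past scores.
\item Given the profile $s=(s_i)$, the excess demand and the return are
\begin{equation}
A^\mu(s)=\Omega^\mu+\sum_i w_i\sigma^\mu_{is_i},\qquad r=-A/V,
\end{equation}
where $V=N_p+\sum_iw_i$. The capital $c_i$ is then multiplied by
$1+\epsilon\sigma^\mu_{is_i}r$.
\end{enumerate}

We work in the adiabatic limit $\epsilon\to0$ proposed in ref.~\cite{CCMZ}.
The stakes are then constant on the time scale of learning, and a state of the
market consists of the stakes $w_i\ge0$ and the frequencies $q(s)$ of the
profiles. The law $q$ may correlate the agents in any way. Brackets denote the
average over $\mu$ and over $s\sim q$, which are independent. We set
\begin{equation}
a^\mu=\sum_sq(s)A^\mu(s),\qquad H=\ovl{a^2},\qquad\sigma^2=\avg{A^2},\qquad
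v(s)=\ovl{A(s)^2}-\ovl{A(s)}^{\,2}.
\end{equation}
These are the mean demand, the predictability, the volatility, and the
variance of the next demand given the present profile. Up to the factor $1/V$,
a unit stake on strategy $\sigma_{is}$ earns $h_{is}=-\ovl{\sigma_{is}a}$ on
paper. The best such gain is $h_i=\max_sh_{is}$, while the actual gain is
$g_i=-\avg{\sigma_{is_i}A}$.

We call a state {\em stationary} if
\begin{itemize}
\item[(C1)] a solvent speculator ($w_i>0$) uses only strategies with
$h_{is}=h_i$, and $g_i\le h_i$;
\item[(C2)] the capital of a solvent speculator does not drift: $g_i=0$;
\item[(C3)] a ruined speculator ($w_i=0$) could not recover: $h_i\le0$.
\end{itemize}
Condition (C1) holds for agents who play their best-scoring strategy, since
the best score grows at each step by at least the actual gain. It also holds
when agents randomize independently among their best strategies.

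The number $N$ is an integer, so we need a way to vary it gradually. We let
speculators enter one at a time from a fixed random sequence, and we allow the
last one, the {\em newcomer} $i=N$, to be still building her position. For her
we weaken (C2) to $g_N\ge0$ and drop (C3). Statements about all stationary
states cover in particular those in which she is no exception.

Summing over speculators gives two exact relations,
\begin{equation}\label{sums}
\sum_iw_ig_i=\ovl{\Omega a}-\sigma^2,\qquad
\sum_iw_ih_i=\ovl{\Omega a}-H .
\end{equation}
In a stationary state they imply
\begin{equation}\label{rules}
H\le\sigma^2\le\bigl(\ovl{\Omega^2}\,H\bigr)^{1/2},\qquad
\sigma^2-H=\sum_iw_i(h_i-g_i).
\end{equation}
We call a solvent speculator {\em settled} if she uses one strategy and
{\em fickle} if she uses several.

\section{The critical point}

Fix $S\ge2$ and $n_p>0$. ``With high probability'' refers to the draw of the
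strategies and means that the failure probability is exponentially small in
$P$. Constants may depend on $S$ and $n_p$ but not on $P$ or $N$. We write
$x\asymp y$ when $x/y$ lies between two positive constants.

The first result says that the market freezes when it is crowded enough, and
that every intermediate level of predictability occurs before it does.

\begin{theorem}\label{T1}
There is an integer $K=K(S)$ such that, with high probability:
\begin{itemize}
\item[i)] for $N\ge KP$ every stationary state has $\sigma^2=0$;
\item[ii)] for every $H_0$ with $0<H_0<\ovl{\Omega^2}$ there is a stationary
state with $N<KP$ and $H=H_0$, in which speculators choose independently.
\end{itemize}
\end{theorem}

By Eq.~(\ref{rules}), there are thus stationary states with arbitrarily small
positive volatility. We measure the distance from criticality by
$\lambda=\sigma^2/P$. The second result describes all states with small
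$\lambda$ at once.

\begin{theorem}\label{T2}
For every $\delta>0$ there are $\lambda_0,c>0$ such that, with high
probability, every stationary state with $0<\sigma^2\le\lambda_0P$ has the
following properties, whatever $N$ is.
\begin{itemize}
\item[i)] The number of solvent speculators differs from $P$ by at most
$2\delta P$. At least $cP$ of them are fickle.
\item[ii)] $c\sqrt{PH}\le\sigma^2\le\sqrt{PH}/c$.
\item[iii)] $\avg{v\,{\bf 1}\{v\ge c\}}\ge c\,\sigma^2$. Consequently, for all
$p\ge2$,
\begin{equation}\label{moments}
\frac{\avg{|r|^p}}{\avg{r^2}^{p/2}}\ge\frac{c^{p/2}}{\sigma^{p-2}} .
\end{equation}
\item[iv)] Let the profile $s(t)$ have law $q$ at each time. Let $Y$ be the sum
of $\Delta t$ successive returns, each with its conditional mean
$-\ovl{A(s(t))}/V$ subtracted. Then
\begin{equation}\label{cross}
\frac{\avg{Y^4}}{\avg{Y^2}^2}\ge\frac{c}{\sigma^2\Delta t}.
\end{equation}
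\end{itemize}
\end{theorem}

Part {\em iii)} is the statement of fat tails. However small the volatility, a
fixed share of it is produced at moments when the conditional variance is at
least a constant. Hence all rescaled moments of order $p>2$ diverge at the
critical point, and the kurtosis grows at least as $1/\sigma^2=1/(\lambda P)$.
For independent choices and bounded stakes this is its exact order when
$\sigma^2\le1$ (Appendix \ref{proof2}). By part {\em iv)}, the unpredictable
part of price changes cannot become Gaussian before a time of order
$1/(\lambda P)$. This bounds the crossover time in terms of the distance from
criticality, a relation left open in ref.~\cite{CCMZ}.

Part {\em ii)} says that $H/P\asymp\lambda^2$, so the signal to noise ratio
$H/(\sigma^2-H)$ vanishes as $\lambda$. Part {\em i)} says that the critical
value of $\alpha$ equals the fraction of speculators who survive. It lies
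between $1/K$ and $1$, and the value $0.6$ would mean that $40\%$ of them are
ruined.

The mechanism is the following. To make the volatility small, speculators must
nearly cancel the $P$ components of $\Omega$. This takes about $P$ of them
with sizeable stakes. There cannot be many more, because each solvent
speculator imposes a linear constraint on the vector $a$. Suppose that nearly
all of them were settled. The state would then be essentially fixed by saying
who uses which strategy, which leaves $(S+1)^N$ possibilities. It would also
have to meet one sign condition per strategy, which has probability $2^{-SN}$.
For $S\ge2$ we have $S+1<2^S$, so no such state exists. Many rich speculators
are therefore fickle. Their strategies are profitable on paper, and they lose
this profit through the impact of their own switches.

For $S=1$ the count balances exactly and the mechanism disappears. In that case
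$\sigma^2=H$ and $v$ is constant in time. The solution of ref.~\cite{GZ}, with
its transition at $\alpha=1/2$, thus belongs to a different class. Counting
survivors against constraints is already used there, on a heuristic level, and
in the related model of Patzelt and Pawelzik \cite{PP}. The fat tails of the
latter come from rarely visited patterns, which play no role here.

\section{Clustered volatility}

Theorem \ref{T2} does not depend on the details of learning, but time
correlations do. Take $S=2$ and agents who play their best-scoring strategy.
The score difference of a fickle agent diffuses at a rate proportional to $v$.
In turn, $v$ is set by the agents whose score difference has the unusual sign.
Equation (\ref{rules}) and $H\ll\sigma^2$ force the gain of this feedback loop
to approach one.

In Appendix \ref{spec} we treat the loop in linear response, within the
diffusion approximation of ref.~\cite{MC}. Define the sums over fickle agents
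\[
I_1=\sum_ih_i,\qquad I_2=\sum_iw_ih_i^2,\qquad I_3=\sum_iw_i^2h_i .
\]
For $\lambda/P\ll|\omega|\ll1/(\lambda P)$ the power spectrum of $v(t)$ is
\begin{equation}\label{spectrum}
{\cal S}(\omega)=\frac{4\sqrt2\,\sigma^3I_3}{I_1^2}\,
\frac{|\omega|^{1/2}}{\omega^2+\tau^{-2}},\qquad
\tau=\frac{\sigma^2I_1}{2I_2}\asymp P .
\end{equation}
This is the spectrum of a fractional Ornstein--Uhlenbeck process with Hurst
exponent $1/4$. Integrating it gives
\begin{equation}\label{varv}
\frac{{\rm Var}\,v}{\sigma^4}=\frac{4I_3\sqrt\tau}{I_1^2\,\sigma}
\asymp\frac1{P\lambda^{3/2}} .
\end{equation}
The excess kurtosis of returns is three times this ratio. Volatility
fluctuations become of relative order one, and linear response ends, at
$\lambda\sim P^{-2/3}$. This window contains the window $\lambda\lesssim1/P$
in which Theorem \ref{T2} guarantees fat tails. It is narrower than the window
$H/\sigma^2\sim P^{-1/2}$ given by the criterion of ref.~\cite{CM03}.

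Several elements of this picture have appeared before. Bouchaud, Giardina and
M\'ezard \cite{BGM} obtained a square-root variogram of activity from scores
that perform free random walks. Ref.~\cite{CM03} stressed the feedback of
volatility on score diffusion. Fractional Ornstein--Uhlenbeck processes
describe empirical log-volatility, with a smaller Hurst exponent \cite{GJR},
and nearly critical self-excitation is a known source of such roughness
\cite{JR}. In the present model the nearly critical feedback follows from the
stationarity of capitals, and the amplitude and correlation time can be
computed.

\section{The market away from criticality}

For larger $\alpha$ the stationary state with independent choices follows from
the replica symmetric cavity method (Appendix \ref{cav}). The fractions of
ruined, settled and fickle speculators are
\begin{equation}\label{fractions}
2^{-S},\qquad S\,2^{-S},\qquad1-(S+1)2^{-S},
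\end{equation}
independently of $\alpha$ and $n_p$. The volatility is $\sigma^2=\zeta N_p$,
where $\zeta$ depends only on $\alpha$ and $S$. For $S=2$ it solves
\begin{equation}\label{cav2}
\alpha(1-\zeta)=\frac34+\int_0^{\pi/4}\frac{d\theta}{\pi}\,
\frac{\zeta}{1+\zeta+m^2},\qquad
\tan\theta=\frac{\zeta m}{1+\zeta-m^2},
\end{equation}
with $0\le m\le1$.

This branch would reach $\sigma^2=0$ at $\alpha=1-2^{-S}$, which is the known
critical point when $S=1$. For every $S\ge2$, however, it becomes unstable
first. For $S=2$, stability against static perturbations requires
\begin{equation}\label{stab2}
\alpha>\frac34+\int_0^{\pi/4}\frac{d\theta}{\pi}\,
\frac{\zeta^2+4m^2}{(1+\zeta+m^2)^2},
\end{equation}
which fails below $\alpha\approx0.93$, where $\zeta\approx0.17$. The values
$\alpha=0.64$ and $0.80$, at which ref.~\cite{CCMZ} found the fattest tails,
lie in the unstable region. A replica symmetric calculation therefore cannot
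reach the critical point. This is why Theorem \ref{T2} is formulated for all
stationary states.

\section{Conclusions}

When traders both learn and reinvest, fat tails are a necessary property of
stationary states close enough to the absorbing phase. Near-efficiency obliges
many rich agents to switch strategies, and rare switches then carry a fixed
share of the volatility. The same balance puts the feedback of volatility on
itself at the edge of instability, which makes volatility clustered and rough.

Our results have limits. They concern stationary states of the adiabatic
limit. We have not shown that the dynamics converges to such a state, and
below the instability (\ref{stab2}) capitals may keep evolving. We have not
computed the value of $\alpha_c$ selected by given initial conditions. Nor do
diverging moments imply a power-law tail. The shape of the tail and the
correlations inside the window $\lambda\lesssim P^{-2/3}$ remain open.

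\appendix

\section{Properties of random strategies}\label{random}

Here $|\cdot|$ is the Euclidean norm and $P$ is large. We use two standard
facts \cite{V}. A $k\times l$ matrix of random signs has norm
$O(\sqrt k+\sqrt l)$, except with probability exponentially small in $k+l$.
Any subset of the unit sphere of $\mathbb R^k$ contains an $\eta$-net of at
most $(3/\eta)^k$ points, for $\eta\le1$. The separation of nearly sparse
vectors from the others is borrowed from random matrix theory \cite{RV08}.

For a unit vector $u\in\mathbb R^P$ put $z_{is}=-\sigma_{is}\cdot u$. Call $u$
{\em $m$-admissible} if there is no $i\le m$ for which $\max_sz_{is}$ is
positive and attained by only one $s$.

In a stationary state with $a\ne0$, the vector $u=a/|a|$ has
$z_{is}=h_{is}\sqrt{P/H}$ and is $(N-1)$-admissible. Indeed, for $i<N$, a
ruined speculator has $h_i\le0$, a settled one has $h_i=g_i=0$, and a fickle
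one has two best strategies.

\begin{lemma}\label{L1}
There are $\varrho,c_0\in(0,1)$, depending only on $S$, with the following
property. If $m\ge P/3$ and ${\cal U}$ is a fixed set of at most $e^{c_0m}$
unit vectors, then with high probability no $m$-admissible vector lies within
distance $3\varrho$ of ${\cal U}$.
\end{lemma}

\begin{proof}
For a fixed unit vector, $z_{is}$ is symmetric, with variance $1$ and fourth
moment at most $3$. The Paley--Zygmund inequality gives
${\rm Prob}(z_{is}\ge1/2)\ge3/32$. So the event that $z_{i1}\ge1/2$ and
$z_{is}\le0$ for all $s\ge2$ has probability at least $p_0=(3/32)2^{1-S}$. By
Chernoff's bound it occurs for at least $p_0m/2$ indices $i\le m$, except with
probability $e^{-p_0m/8}$. With $c_0=p_0/16$ this holds throughout
${\cal U}$ with high probability.

The strategies of the first $m$ speculators form a matrix of norm at most
$C_0\sqrt m$, with $C_0=C_0(S)$. A displacement of length at most $3\varrho$
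therefore changes some $z_{is}$ by $1/4$ or more for at most
$144C_0^2\varrho^2m$ speculators. For small $\varrho$ this is less than
$p_0m/2$. Some speculator then still has $z_{i1}>1/4>z_{is}$ for all $s\ge2$.
\end{proof}

We apply the lemma twice. First let ${\cal U}$ be a $\varrho$-net of the whole
sphere and let $m=KP-1$, with $K$ so large that $(3/\varrho)^P\le e^{c_0m}$.
Then no vector is $m$-admissible. For $N\ge KP$ this forces $a=0$, and
$\sigma^2=0$ by Eq.~(\ref{rules}). This proves Theorem \ref{T1} {\em i)}. From
now on only the first $M=KP$ speculators matter.

Next let ${\cal U}$ be a $\varrho$-net of the unit vectors with at most
$\varrho'P$ nonzero entries. It can be chosen with at most
$[3e/(\varrho\varrho')]^{\varrho'P}\le e^{c_0P/3}$ points if $\varrho'$ is
small. It follows that every $\lceil P/3\rceil$-admissible vector is
{\em spread}, meaning that its distance from all vectors with at most
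$\varrho'P$ nonzero entries exceeds $\varrho$.

Let $B$ be the $P\times SM$ matrix of the speculators' strategies, and let
$\Pi$ be the projection that subtracts the mean over $\mu$. Thus
$v(s)=|\Pi A(s)|^2/P$. There are constants $C,\beta>0$ such that, with high
probability,
\begin{gather}
\|B\|\le C\sqrt P,\qquad\ovl{\Omega^2}\le C^2P,\label{norms}\\
|\Pi By|^2\ge P|y|^2/4\quad\text{if $y$ has at most $2\beta P$ nonzero
entries.}\label{rip}
\end{gather}
The bound on $\Omega$ follows from Bernstein's inequality. For (\ref{rip}),
note that $|\Pi x|^2\ge\sum_{j\le P/2}(x^{2j}-x^{2j-1})^2/2$. Hence
$|\Pi By|\ge|B'y|$, where $B'$ has $\lfloor P/2\rfloor$ rows of independent,
bounded, centered entries of unit variance. The restricted isometry theorem
\cite{V} gives $|B'y|^2\ge\frac34\lfloor P/2\rfloor|y|^2$ for all such $y$,
once $\beta\log(SK/\beta)$ is small enough.

The next lemma limits the number of constraints that a spread vector can
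nearly satisfy. Let $d_i(u,\eta)$ be the number of $s$ for which $z_{is}$ lies
within $\eta$ of one of $0,z_{i1},\ldots,z_{i,s-1}$.

\begin{lemma}\label{L2}
For every $\delta>0$ there is $\eta>0$ such that, with high probability,
$\sum_{i\le M}d_i(u,\eta)\le(1+\delta)P$ for all spread unit vectors $u$.
\end{lemma}

\begin{proof}
Remove the $\lfloor\varrho'P\rfloor$ largest entries of a fixed spread $u$.
The rest has norm above $\varrho$ and entries of size at most
$(\varrho'P)^{-1/2}$. By the Berry--Esseen theorem,
${\rm Prob}(|z_{is}-x|\le t)\le t/\varrho$ for all $x$, at fixed $t>0$ and
large $P$. Reveal the strategies one at a time. Each is counted in $d_i(u,t)$
with conditional probability at most $St/\varrho$. For $St<\varrho$ this gives
\begin{equation}\label{coinc}
{\rm Prob}\Bigl(\sum_id_i(u,t)>(1+\delta/2)P\Bigr)
\le2^{SM}(St/\varrho)^{(1+\delta/2)P}.
\end{equation}

Take an $\eta$-net of the spread vectors, and set $\Lambda=C\sqrt{2S/\delta}$
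and $t=(1+2\Lambda)\eta$. Suppose $u$ violates the claim, and let $u'$ be a
net point within $\eta$ of it. By (\ref{norms}), passing from $u$ to $u'$
changes some $z_{is}$ by more than $\Lambda\eta$ for at most $\delta P/(2S)$
speculators. For all the others $d_i(u',t)\ge d_i(u,\eta)$. Hence the event in
(\ref{coinc}) occurs at $u'$. The union bound over the net is
$(C_\delta\eta^{\delta/2})^P$, with $C_\delta$ independent of $\eta$. It is
exponentially small for small $\eta$.
\end{proof}

\begin{lemma}\label{L3}
For every $\delta,L>0$ there is $\rho>0$ with the following property. Consider
at most $e^{LP}$ subspaces of $\mathbb R^P$, each of dimension at most
$(1-\delta)P$, that depend only on $B$. With high probability
$|\Pi(\Omega+y)|>\rho P$ for every $y$ in any of them.
\end{lemma}

\begin{proof}
We use a theorem of Rudelson and Vershynin \cite{RV15}. Let $Z$ have
independent coordinates, each falling in any interval of length $2t$ with
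probability at most $p$. Then the projection of $Z$ on a fixed $d$-dimensional
subspace has norm at most $t\sqrt d$ with probability at most $(C_1p)^d$,
where $C_1$ is an absolute constant.

For $Z=\Omega/\sqrt{N_p}$ and $t\ge N_p^{-1/2}$ we may take $p=2t$. Condition
on $B$, and project on the orthogonal complement of the span of one subspace
and the constant vector. This has dimension $d>\delta P/2$. Choose $t$ with
$(2C_1t)^{\delta/2}\le e^{-L-1}$, take the union bound, and set
$\rho=t\sqrt{\delta n_p/2}$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{proof2}

The constants are chosen in the following order. Step 3 fixes a small
$\gamma=\gamma(S)$. It suffices to treat
$\delta\le\min(\gamma/14,\beta/3,1/2)$. Lemma \ref{L2} gives $\eta$. Lemma
\ref{L3}, applied to the at most $2(S^2+1)^M$ subspaces of steps 1 and 5,
gives $\rho$. Finally $w_0,\lambda_0>0$ are chosen so that
\begin{equation}\label{small}
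(1+3C)\sqrt{\lambda_0}+C\sqrt K\,w_0\le\rho .
\end{equation}

Consider a stationary state with $0<\sigma^2\le\lambda_0P$. It has $a\neq0$ and
$N<M$. Let $s^*$ minimize $v$ on the support of $q$, so that
$v(s^*)\le\sigma^2$. For solvent $i$, call $\sigma_{is_i^*}$ her {\em main}
strategy. Call her {\em rich} if $w_i\ge w_0$.

\medskip\noindent{\em Step 1: about $P$ speculators are rich.}
Those who are not rich contribute to $A(s^*)$ a vector of norm at most
$C\sqrt P\,w_0\sqrt M$. Also $|\Pi A(s^*)|\le\sqrt{\lambda_0}P$. By
(\ref{small}), $|\Pi(\Omega+y)|\le\rho P$ for some $y$ in the span of the main
strategies of the rich. There are at most $(S+1)^M$ possible spans. By Lemma
\ref{L3}, these strategies have rank greater than $(1-\delta)P$. In particular
$N>P/2$, so $u=a/|a|$ is spread.

\medskip\noindent{\em Step 2: there is little room for anything else.}
Write $d_i=d_i(u,\eta)$. Every solvent $i<N$ has $d_i\ge1$, since she has
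either a vanishing $z_{is}$ or a tie. By Lemma \ref{L2} there are at most
$(1+\delta)P$ of them. With step 1, this proves the count in part {\em i)}.

After one unit is assigned to each solvent $i<N$, at most $2\delta P+1$ units
of $\sum_id_i$ remain. Each of the following sets therefore has at most
$3\delta P$ elements:
\begin{itemize}
\item[(a)] the solvent speculators who are not rich;
\item[(b)] the fickle $i<N$ with $\max_sz_{is}\le\eta$, since they have
$h_i\ge0$ and hence $d_i\ge2$;
\item[(c)] the strategies of speculators $i<N$ that are orthogonal to $a$ and
are not main strategies, since each takes a further unit.
\end{itemize}

\medskip\noindent{\em Step 3: at least $\gamma P$ speculators are fickle.}
We adapt the sign counting of Wendel and Cover \cite{WC}. Suppose that fewer
than $\gamma P$ are fickle. Let $X$ consist of them and the newcomer, so
$|X|\le2\gamma P$. Label strategies by a single index $k$, and let $J$ be the
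set of main strategies of speculators outside $X$. By steps 1 and 2,
\begin{equation}\label{nullity}
|J|-{\rm rank}\,J\le2\delta P+|X|\le4\gamma P .
\end{equation}

The mean positions $x_{is}=w_i\,q(s_i=s)$ satisfy $a=\Omega+Bx$. They belong
to the affine space ${\cal A}$ of vectors $x$ that are supported on $J$ and on
the strategies of $X$, and that obey $\sigma_k\cdot(\Omega+Bx)=0$ for all
$k\in J$. The matrix of these equations contains the Gram matrix of $J$, so
its rank is at least ${\rm rank}\,J$. By (\ref{nullity}),
$\dim{\cal A}\le D=(2S+4)\gamma P$.

For each strategy $k$ of a speculator $i\le N$ outside $X$, define an affine
function on ${\cal A}$ by
\[
\ell_k(x)=x_k\quad(k\in J),\qquad
\ell_k(x)=\sigma_k\cdot(\Omega+Bx)\quad(k\notin J).
\]
These speculators are settled or ruined, so $h_i\le0$. At the stationary state
all $\ell_k$ are thus nonnegative, and by (c) at most $3\delta P$ of them
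vanish.

We bound the probability that ${\cal A}$ contains such a point, for fixed $N$,
$X$ and $J$ satisfying (\ref{nullity}). Write $\sigma_k=e_k\sigma'_k$, where
the $\sigma'_k$ are random strategies and the $e_k$ are independent random
signs. Condition on $\sigma'$ and $\Omega$, which determines whether
(\ref{nullity}) holds. The substitution $x_k=e_kx'_k$ maps ${\cal A}$ onto the
space ${\cal A}'$ built from $\sigma'$, and gives $\ell_k(x)=e_k\ell'_k(x')$.
Neither ${\cal A}'$ nor $\ell'_k$ depends on the signs $e_k$.

On a space of dimension at most $D$, a family of at most $SM$ affine functions
has at most $\sum_{j\le D}2^j\binom{SM}{j}\le(2eSM/D)^D$ sign patterns with
values in $\{-,0,+\}$. This is the usual bound on the number of faces of a
hyperplane arrangement. Each pattern with at most $3\delta P$ zeros prescribes
at least $SN-(2S+3)\gamma P$ of the $e_k$.

There are at most $(S+1)^N$ choices of $J$ and at most
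$(eK/2\gamma)^{2\gamma P}$ choices of $X$. The total probability is therefore
at most
\[
e^{\phi(\gamma)P}\sum_{N>P/2}\Bigl(\frac{S+1}{2^S}\Bigr)^N ,
\]
where $\phi(\gamma)\to0$ as $\gamma\to0$. Since $(S+1)/2^S\le3/4$, this is
exponentially small for a suitable $\gamma=\gamma(S)$. Part {\em i)} is proved.

\medskip\noindent{\em Step 4: the scaling law.}
Let $R$ be the set of rich fickle speculators $i<N$ with $h_i>\eta\sqrt{H/P}$.
By (a), (b) and step 3, $|R|\ge\gamma P-6\delta P-1\ge\gamma P/2$. Hence
\begin{equation}\label{sumh}
\sum_{i\in R}h_i\ge\tfrac12\gamma\eta\sqrt{PH}.
\end{equation}
All terms of the sum in (\ref{rules}) are nonnegative, and $g_i=0$ on $R$.
Together with (\ref{norms}) this gives part {\em ii)}:
\[
\tfrac12\gamma\eta w_0\sqrt{PH}\le\sigma^2\le C\sqrt{PH}.
\]

\medskip\noindent{\em Step 5: switches cannot cancel each other.}
Let $n(s)$ be the number of $i\in R$ with $s_i\ne s_i^*$. We claim that on the
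support of $q$
\begin{equation}\label{nv}
n(s)\le C_2\,v(s),\qquad C_2=\max(K/\lambda_0,\,8/w_0^2).
\end{equation}
This is clear if $v(s)>\lambda_0P$, so assume $v(s)\le\lambda_0P$.

Let $T$ be the set of solvent speculators. Let $Q$ be the matrix with columns
$\Pi(\sigma_{is_i}-\sigma_{is_i^*})$, $i\in T$. Then
$Qw=\Pi[A(s)-A(s^*)]$, and $|Qw|^2\le4Pv(s)$ by the choice of $s^*$. By
(\ref{rip}), $|Qy|^2\ge P|y|^2/2$ whenever $y$ is supported on at most
$\beta P$ speculators with $s_i\ne s_i^*$. If $s$ and $s^*$ differ at no more
than $\beta P$ elements of $T$, this gives $w_0^2n(s)\le8v(s)$, as claimed.

Otherwise, by the min-max principle, $Q$ has $\lfloor\beta P\rfloor$ singular
values that are at least $\sqrt{P/2}$. Then $w$ is within $\sqrt{8\lambda_0P}$
of a vector $w'$ in the span $E$ of the remaining right singular vectors, and
\[
\dim E\le(1+\delta)P+2-\beta P\le(1-\delta)P .
\]
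The vector $y=\sum_{i\in T}w'_i\sigma_{is_i^*}$ satisfies
$|\Pi(\Omega+y)|\le(1+3C)\sqrt{\lambda_0}P\le\rho P$. It lies in a linear
image of $E$ that is determined by $B$, $T$ and the two profiles on $T$. There
are at most $(S^2+1)^M$ such subspaces, so this contradicts Lemma \ref{L3}.

\medskip\noindent{\em Step 6: switches are frequent enough.}
For $i\in R$ the main strategy is a best one and $g_i=0$. Hence
$h_i=\avg{(\sigma_{is_i}-\sigma_{is_i^*})A}$. The vector
$\sum_{i\in R}(\sigma_{is_i}-\sigma_{is_i^*})$ has norm at most
$C\sqrt{2Pn(s)}$. The Cauchy--Schwarz inequality gives
\[
\sum_{i\in R}h_i\le C\sqrt{2\avg n}\,\sigma .
\]
By (\ref{sumh}) and $\sqrt{PH}\ge\sigma^2/C$, we get $\avg n\ge c_1\sigma^2$
for a constant $c_1>0$. By (\ref{nv}), $n\ge1$ implies $v\ge1/C_2$, and so
\[
\avg{v\,{\bf 1}\{v\ge1/C_2\}}\ge\avg n/C_2\ge c_1\sigma^2/C_2 .
\]
This is the first claim of part {\em iii)}. Equation (\ref{moments}) follows
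from $\avg{|A|^p}\ge\avg{v^{p/2}}\ge c^{p/2}\sigma^2$, because $V$ is constant.

For part {\em iv)}, the variables $m_t=A(t)-\ovl{A(s(t))}$ are martingale
differences with $\avg{m_t^2}\le\sigma^2$ and
$\avg{m_t^4}\ge\avg{v^2}\ge c^2\sigma^2$. Their sum has variance at most
$\sigma^2\Delta t$. By Burkholder's inequality \cite{Bu}, its fourth moment is
at least an absolute constant times
$\avg{(\sum_tm_t^2)^2}\ge c^2\sigma^2\Delta t$. Reducing $c$ gives
(\ref{cross}). \qed

\medskip\noindent{\em Sharpness.}
Suppose that choices are independent, $w_i\le W$ and $\sigma^2\le1$. With high
probability the strategies of any one speculator have overlaps at most $1/2$.
Given $\mu$, the variable $A-a^\mu$ is then a sum of independent centered
terms bounded by $2W$, with total variance $O(\sigma^2)$ by (\ref{rules}) and
(\ref{f}) below. Its fourth moment is $O((1+W^2)\sigma^2)$. Also
$\ovl{a^4}\le PH^2=O(\sigma^8/P)$. The kurtosis is thus $O((1+W^2)/\sigma^2)$.

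\section{Proof of Theorem \ref{T1}}\label{proof1}

Part {\em i)} was proved in Appendix \ref{random}. For part {\em ii)}, let
speculator $i$ choose strategy $s$ with probability $x_{is}/w_i$,
independently of the others, where $w_i=\sum_sx_{is}$. Then $a=\Omega+Bx$ and
\begin{equation}\label{f}
g_i=\sum_s\frac{x_{is}}{w_i}h_{is}-f_i,\qquad
f_i=\frac1{w_i}\sum_{s\ne s'}x_{is}x_{is'}
\bigl(1-\ovl{\sigma_{is}\sigma_{is'}}\bigr).
\end{equation}
The impact cost $f_i$ is nonnegative, and it is continuous if we set $f_i=0$
at $x_i=0$.

Fix $W>0$. For $\theta\in[0,M]$ define the caps
$b_i=W\min\{1,(\theta-i+1)_+\}$. Map $x_i$ to the projection of
$(x_{is}+h_{is}-f_i)_s$ on the set $\{x_{is}\ge0,\ w_i\le b_i\}$. Map $\theta$
to the projection of $\theta+H-H_0$ on $[0,M]$. This is a continuous map of
the compact convex set $\{x\ge0,\ w_i\le W\}\times[0,M]$ into itself. By
Brouwer's theorem it has a fixed point.

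At the fixed point $\theta>0$, since $\theta=0$ would give $x=0$ and
$H=\ovl{\Omega^2}>H_0$. Hence $H\ge H_0$, with equality unless $\theta=M$. Put
$N=\lceil\theta\rceil$. For $i\le N$ there is $\kappa_i\ge0$, which vanishes
unless $w_i=b_i$, such that
\begin{equation}\label{kkt}
h_{is}\le f_i+\kappa_i,\quad\text{with equality if }x_{is}>0 .
\end{equation}
Thus a solvent speculator has $g_i=\kappa_i$ and $h_i=f_i+\kappa_i$, and a
ruined one has $h_i\le0$. The state is stationary unless some $i<N$ has
reached the cap $W$.

Now let $W\to\infty$. In the second relation of (\ref{sums}) all terms
$w_ih_i$ are nonnegative, so $H\le\ovl{\Omega^2}$ and
$w_ih_i\le\ovl{\Omega^2}/4$. Pass to a subsequence along which $N$ is constant
and $a$ converges. We may also assume that each $x_i$ either converges, or
diverges with a fixed largest component. For the convergent speculators
(\ref{kkt}) passes to the limit, with $\kappa_i=0$ if $i<N$.

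For a divergent speculator, $h_i\to0$ and hence $f_i\to0$. With high
probability her strategies are distinct, so by (\ref{f}) all her components
except the largest tend to zero. The total mean demand of the divergent
speculators converges. Its limit lies in the cone generated by their dominant
strategies, because a finitely generated cone is closed. We can therefore give
them finite nonnegative stakes on these strategies alone and obtain the
limiting $a$. They then have $h_i=0$, and $g_i=0$ if they are solvent.

The result is a stationary state with $H\ge H_0>0$. By part {\em i)}, $N<M$.
Hence $\theta<M$ along the subsequence, and $H=H_0$. \qed

\section{Spectrum of the volatility}\label{spec}

This calculation is not rigorous. We take $S=2$ and $1\ll\sigma^2\ll P$. As
suggested by steps 1--4 above, sums are taken to be dominated by a number of
order $P$ of fickle agents with $w_i\asymp1$ and $h_i\asymp\lambda$.

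Let $\xi_i$ be the usual strategy of a fickle agent minus her other one. Let
$y_i$ be the corresponding score difference, in units in which it changes by
$-\xi_i^\mu A^\mu$ per step. Put $n_i={\bf 1}\{y_i<0\}$ and $p_i=\avg{n_i}$.
Then $A=a-\sum_jw_j\xi_j(n_j-p_j)$, with $\ovl{\xi_ia}=0$ and
$\ovl{\xi_i^2}\simeq2$.

We pass to the diffusion limit \cite{MC} and neglect the overlaps
$\ovl{\xi_i\xi_j}=O(P^{-1/2})$ between different agents. Over $P$ steps, the
random drift that they cause has a variance smaller than the diffusive one by
a factor of order $\lambda^{1/2}$. This leaves
\begin{equation}
dy_i=2w_i(n_i-p_i)\,dt+\sqrt{2v}\,dW_i,\qquad
v=H+2\sum_iw_i^2(n_i-p_i)^2,
\end{equation}
with independent Wiener processes $W_i$. Condition (C2) reads
$h_i=2w_ip_i(1-p_i)$. Thus $p_i\asymp\lambda$ and
$\delta v\simeq2\sum_iw_i^2\delta n_i$.

Consider one agent at constant $v=\sigma^2$. Her score is pushed towards zero
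at speed $b_-=2w(1-p)$ from the left and $b_+=2wp$ from the right. Its
stationary density is $\pi(y)=(h/\sigma^2)e^{-b_\pm|y|/\sigma^2}$, where $\pm$
is the sign of $y$. Let ${\cal L}$ be the generator and $\nu$ a Laplace
variable. The bounded $C^1$ solution of $(\nu-{\cal L})\psi=n-p$ is
\[
\psi(y)=\frac{n-p}{\nu}\pm\frac{k_\mp\,e^{-k_\pm|y|}}{\nu(k_-+k_+)},\qquad
\sigma^2k_\pm^2+b_\pm k_\pm=\nu,\qquad{\rm Re}\,k_\pm>0 .
\]
Put $E=\nu/k_-+\nu/k_+$. The Laplace transforms of the autocovariance of $n$
and of its response to a change of $v$ are
\[
\hat C=\int_{y<0}\pi\psi\,dy=\frac{p(1-p)}{\nu}\Bigl(1-\frac{2w}{E}\Bigr),
\qquad
\hat R=\int\pi\psi''\,dy=\frac{h}{\sigma^2}\,\frac{b_-k_--b_+k_+}{\nu E}.
\]

For $h\ll\sigma|\nu|^{1/2}\ll w$ we have $E\simeq2w+\sigma\sqrt\nu$,
$b_-k_-\simeq\nu$ and $b_+k_+\simeq h\sqrt\nu/\sigma$. Hence
\[
4w^4\hat C\simeq\frac{w^2h\,\sigma}{\sqrt\nu},\qquad
2w^2\hat R\simeq\frac{wh}{\sigma^2}
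\Bigl(1-\frac{\sigma\sqrt\nu}{2w}-\frac{h}{\sigma\sqrt\nu}\Bigr).
\]
Without feedback, the spectrum of $v$ would be
${\cal S}_0=2\,{\rm Re}\sum_i4w_i^4\hat C_i(i\omega)
=I_3\sigma\sqrt{2/|\omega|}$.

The gain of the feedback loop is $G=\sum_i2w_i^2\hat R_i$. By (\ref{rules}),
$\sum_iw_ih_i=\sigma^2(1-O(\lambda))$. The leading term of $1-G$ therefore
cancels, and
\[
1-G\simeq\frac{I_1\sqrt\nu}{2\sigma}+\frac{I_2}{\sigma^3\sqrt\nu}
=\frac{I_1}{2\sigma\sqrt\nu}\Bigl(\nu+\frac1\tau\Bigr).
\]
At $|\nu|\sim1/\tau$ both terms are of order $\lambda^{1/2}$, and those
dropped in the expansion are $O(\lambda)$. Equation (\ref{spectrum}) is
${\cal S}={\cal S}_0/|1-G(i\omega)|^2$. Equation (\ref{varv}) follows from
${\rm Var}\,v=\int{\cal S}\,d\omega/2\pi$ and
$\int_0^\infty x^{1/2}(1+x^2)^{-1}dx=\pi/\sqrt2$.

The amplitude can be compared with a rigorous result. For equal stakes,
(\ref{spectrum}) gives the variogram $16w^3\sigma\sqrt{t/\pi}$ at $t\ll\tau$.
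In the time $t'=2\sigma^2t$ the lowest scores share a constant total drift
$\Gamma=1/(2w)$, as in the Atlas model, and the edge of their distribution is
at $-v/(2w)$. The variogram of this edge is $\Gamma^{-1}\sqrt{2t'/\pi}$. This
is the value proved by Dembo and Tsai \cite{DT} for the lowest Atlas particle.

\section{Cavity solution}\label{cav}

We use the replica symmetric cavity method \cite{MPV}, which is also not
rigorous. For large $P$, Eq.~(\ref{f}) becomes $f(x)=w-|x|^2/w$, and
stationarity is Eq.~(\ref{kkt}) with $\kappa_i=0$.

Let $\chi=P^{-1}\sum_{i,s}\partial x_{is}/\partial h^0_{is}$ be the response
to gains $h^0_{is}$ imposed from outside, and let $\zeta=1/(1+\chi)$. Adding a
pattern $\mu$ shifts each gain by $-\sigma_{is}^\mu a^\mu/P$, and the reaction
of the speculators shifts $a^\mu$ by $-\chi a^\mu$. Hence
$a^\mu=\zeta(\Omega^\mu+Z^\mu)$, where $Z^\mu$ is Gaussian with variance
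$\sum_i|x_i|^2$ and is independent of $\Omega^\mu$.

An added speculator finds independent Gaussian gains $h^0_s$ of variance
$H/P$. Her own position lowers them to $h^0_s-\zeta x_s$. The vector
$F=\zeta x$ therefore solves
\begin{equation}\label{single}
F_s=\bigl(h^0_s-f(F)/\zeta\bigr)_+ .
\end{equation}
Since $\partial f/\partial x_s=1-2x_s/w+|x|^2/w^2\ge0$, the solution is
unique. It is homogeneous of degree one in $h^0$. The speculator is ruined if
no $h^0_s$ is positive, settled if one is, and fickle otherwise. This gives
(\ref{fractions}).

Let $\mathbb E$ be the average over a standard Gaussian $h^0\in\mathbb R^S$,
and let $\nabla F$ be the Jacobian matrix. Self-consistency and (\ref{sums})
give
\begin{equation}\label{self}
\alpha(1-\zeta)=\mathbb E\,{\rm tr}\nabla F,\qquad
H=\frac{\zeta^2N_p}{1-\mathbb E|F|^2/\alpha},\qquad
\sigma^2=\ovl{\Omega a}=\zeta N_p .
\end{equation}
For $S=1$ these reduce to the results of ref.~\cite{GZ}.

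The variance of a small random perturbation of the gains is multiplied by
$\mathbb E\|\nabla F\|^2/\alpha$ at each passage through the market, where
$\|\cdot\|$ is now the Frobenius norm. As for random replicators \cite{OD},
stability requires $\alpha>\mathbb E\|\nabla F\|^2$.

Let $h^0_{(1)}\ge h^0_{(2)}$ be the two largest gains. As $\zeta\to0$, only
the leading component of $F$ survives, and it tends to
$[h^0_{(1)}-(h^0_{(2)})_+]_+$. For this map ${\rm tr}\nabla F=1$ for every
solvent agent, so the branch ends at $\alpha=1-2^{-S}$. On the other hand
$\|\nabla F\|^2$ equals $1$ for a settled agent and $2$ for a fickle one. At
the end of the branch $\mathbb E\|\nabla F\|^2$ thus exceeds $\alpha$ by the
fickle fraction $1-(S+1)2^{-S}$, which is positive for all $S\ge2$.

For $S=2$ write the position of a fickle agent as $x_{1,2}=w(1\pm m)/2$.
Equation (\ref{single}) becomes
\[
h^0_1+h^0_2=w(1+\zeta-m^2),\qquad h^0_1-h^0_2=\zeta wm .
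\]
The ratio of the second expression to the first is $\tan\theta$, with $\theta$
uniform on $(-\pi/4,\pi/4)$. In sum and difference coordinates,
\[
\nabla F=\begin{pmatrix}
\zeta/(1+\zeta+m^2)&2m/(1+\zeta+m^2)\\0&1\end{pmatrix}.
\]
Fickle agents have total weight $1/4$. Settled agents add $1/2$ to both
$\mathbb E\,{\rm tr}\nabla F$ and $\mathbb E\|\nabla F\|^2$. This gives
Eqs.~(\ref{cav2}) and (\ref{stab2}).

\end{document}
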